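\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,stmaryrd,esint}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PQ}{\mathcal{P}_Q}
\newcommand{\Iqs}{\mathcal{A}_Q(\R^n)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\dirac}[1]{\left\llbracket #1\right\rrbracket}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Stationary $Q$-valued maps via subharmonic functions]{Regularity of two-dimensional stationary $Q$-valued maps via subharmonic functions}
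\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hirsch and Spolaor that a Dirichlet-stationary $Q$-valued map on a planar domain is H\"older continuous and has a singular set of dimension at most one. The argument applies classical potential theory to a few explicit subharmonic functions, and needs no monotonicity formula, no blow-up and no induction on the multiplicity. It also gives the H\"older exponent $1/Q!$ and shows that the singular set has $\sigma$-finite length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be open. A map $f\in W^{1,2}(\Omega,\Iqs)$ is called \emph{stationary} when it satisfies two identities. The first is the \emph{outer variation formula}
\begin{equation}\label{eq:outer}
\int\sum_{i=1}^Q\big\langle Df_i : D_x\psi(x,f_i)+D_\xi\psi(x,f_i)\,Df_i\big\rangle\,dx=0\,,
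\end{equation}
required for all $\psi=\psi(x,\xi)\in C^\infty(\Omega\times\R^n,\R^n)$ with compact support in $x$ such that $|D_\xi\psi|$ and $(|\psi|+|D_x\psi|)/(1+|\xi|)$ are bounded. The second is the \emph{inner variation formula}
\begin{equation}\label{eq:inner}
\int\Big(2\sum_{i=1}^Q\langle Df_i : Df_i\,D\phi\rangle-|Df|^2\Div\phi\Big)\,dx=0\,,\qquad\forall\phi\in C_c^\infty(\Omega,\R^2)\,.
\end{equation}

Both hold for the Dirichlet minimizers of Almgren \cite{Alm} and De Lellis--Spadaro \cite{DS}, but the regularity theory of minimizers relies on competitors, which stationarity does not provide. Lin \cite{Lin1} showed that stationary maps on planar domains are continuous. Hirsch and Spolaor \cite{HS} proved that they are H\"older continuous and that their singular set has dimension at most one. Lin \cite{Lin2} later found another way to pass from the estimates of \cite{Lin1} to H\"older continuity. Finer results for $Q=2$, $n=1$ can be found in \cite{CW} and its references. Very recently Lee \cite{Lee} treated domains of dimension at least three by a much more involved blow-up analysis, using \cite{HS2} for the dimension bound.

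The purpose of this note is to prove the planar theorem from scratch by elementary means.

\subsection{Main results}
In the first three statements $f\in W^{1,2}(B_1,\Iqs)$ is stationary in $B_1\subset\R^2$ and $E:=\int_{B_1}|Df|^2$. Throughout the paper, $C$ denotes a constant that depends only on $Q$.

\begin{theorem}[Continuity]\label{thm:cont}
The map $f$ has a continuous representative in $B_1$. For $x,y\in B_{1/2}$ with $|x-y|<\frac16$ it satisfies
\[
\G(f(x),f(y))^2\le C\int_{B_{3|x-y|}(x)}|Df|^2+C\,E\,|x-y|^2\,.
\]
\end{theorem}

We always work with this representative. The next result is \cite[Corollary 1.4]{HS}, with an explicit exponent.

\begin{theorem}[H\"older continuity]\label{thm:holder}
For all $x,y\in B_{1/2}$,
\[
\G(f(x),f(y))\le C\,E^{1/2}\,|x-y|^{1/Q!}\,.
\]
\end{theorem}

The map $z\mapsto\sum_{\zeta^Q=z}\dirac{\zeta}$ rules out exponents above $1/Q$. Thus $1/Q!$ is optimal for $Q\le2$; we make no such claim for $Q\ge3$.

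Higher integrability \cite[Theorem 1.2]{HS}, stated here in homogeneous form, plays no role in our other proofs. We include it because it takes only a few more lines.

\begin{theorem}[Higher integrability]\label{thm:highint}
There is $p=p(Q)>2$ such that $\|Df\|_{L^p(B_{1/2})}\le C\,E^{1/2}$.
\end{theorem}

Call a point \emph{regular} if, on some neighborhood of it, $f=\sum_i\dirac{f_i}$ for analytic functions $f_i$ any two of which agree either everywhere or nowhere. The remaining points form the \emph{singular set} $\Sigma_f$. The last theorem contains \cite[Theorem 1.8]{HS}.

\begin{theorem}[Size of the singular set]\label{thm:dimension}
If $f\in W^{1,2}(\Omega,\Iqs)$ is stationary in $\Omega\subset\R^2$, then $\Sigma_f$ is a countable union of sets of finite $\cH^1$ measure. In particular $\dim_{\cH}(\Sigma_f)\le1$.
\end{theorem}

This is sharp, since $\dirac{x_1}+\dirac{-x_1}$ is singular along a line.

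\subsection{Differences with earlier proofs}
In \cite{Lin1,HS} continuity is obtained, following Gr\"uter \cite{Gr1}, from a monotonicity formula for balls in the target together with a lower density bound. The distance $\G$ is a \emph{minimum} over permutations, so the formula is available only close to its center, and it has to be recentered along a carefully built chain of $Q$-points. The H\"older estimate then needs an induction on $Q$ and either a Gehring-type lemma \cite{HS} or the frequency function \cite{Lin2}. The dimension bound in \cite{HS} needs a concentration-compactness theorem, the frequency function and two successive blow-ups.

Our main idea is to replace the minimum by the \emph{product}
\[
\prod_{\sigma}|q-\sigma a|\,,
\]
taken over all permutations $\sigma$ of the sheets. Its square is a symmetric polynomial in $q$, so \eqref{eq:outer} computes its Laplacian along the map, however the sheets are clustered. Its logarithm is a sum, and each term can be estimated as on a classical minimal surface. This gives a subharmonic function. Continuity follows from the mean value inequality, and H\"older continuity from the proof of the Schwarz lemma.

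The singular set is covered by the zero sets of functions $u\ge0$ that measure the spread of the sheets in each cluster. Either $\log u$ is subharmonic, or $u$ is subharmonic and grows at least linearly from all but countably many of its zeros. In both cases Jensen's formula bounds the size of $\{u=0\}$.

Several ingredients are borrowed. Adding two harmonic coordinates to make a map conformal goes back to Schoen \cite{Schoen} and Gr\"uter \cite{Gr2}, and was applied to $Q$-valued maps in \cite{Lin1,HS}. The subharmonicity of $\log|X-a|$ for a conformal harmonic map $X$, and its use in a Schwarz lemma, are due to Beckenbach and Rad\'o \cite{BR}. Subtracting the barycenter of each cluster is taken from \cite[Section 6.1]{HS}. Measuring a zero set by $\Delta u$ through nondegeneracy is an idea of Alt and Caffarelli \cite{AC}. We have not found the product over permutations, or the dichotomy above, in earlier work on stationary maps. No result of \cite{HS,HS2,Lee,Lin1,Lin2} is used in the proofs.

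\section{Preliminaries and symmetric functions}

In this section we fix the notation and show that symmetric functions of $f$ obey the same chain rule as functions of a harmonic map. Only \eqref{eq:outer} is used.

\subsection{Notation and standard facts}
Let $\PQ$ be the group of permutations of $\{1,\dots,Q\}$ and let $N:=Q!$. The space $\Iqs$ of unordered $Q$-tuples $\sum_i\dirac{q_i}$ carries the complete metric
\[
\G\Big(\sum_i\dirac{q_i},\sum_i\dirac{q_i'}\Big)=\min_{\sigma\in\PQ}\Big(\sum_i|q_i-q'_{\sigma(i)}|^2\Big)^{1/2}.
\]
A map $f\in W^{1,2}(\Omega,\Iqs)$ is approximately differentiable almost everywhere. We label its values $f_i$ and their differentials $Df_i$ in a measurable way and write
\[
\bff:=(f_1,\dots,f_Q)\,,\qquad \partial_k\bff:=(\partial_kf_1,\dots,\partial_kf_Q)\,,\qquad k=1,2\,.
\]
These are vectors in $(\R^n)^Q$, and $|Df|^2=|\partial_1\bff|^2+|\partial_2\bff|^2$. The symbol $\partial_k\bff$ does not denote a weak derivative of $\bff$: we will differentiate only expressions that are independent of the labeling.

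We need two facts from the Sobolev theory \cite[Definition 0.5 and Sections 2.2--2.3]{DS}.
\begin{itemize}
\item[(S1)] For every $T\in\Iqs$ we have $\G(f,T)\in W^{1,2}_\loc$ and $|D\G(f,T)|\le|Df|$.
\item[(S2)] If $\gamma\in C_c^\infty(\R^n)$, then $\sum_i\gamma(f_i)\in W^{1,2}_\loc$ and $\partial_k\sum_i\gamma(f_i)=\sum_i\nabla\gamma(f_i)\cdot\partial_kf_i$.
\end{itemize}
By truncation, (S2) holds in $W^{1,1}_\loc$ for every smooth $\gamma$ with bounded Hessian.

Laplacians are understood in the sense of distributions. We use the basic properties of subharmonic functions in the plane as presented in \cite{Ran}. We also use the ordinary chain rule in the following form: if $b\in (W^{1,2}_\loc\cap L^\infty_\loc)(\Omega,\R^l)$, $\Delta b\in L^1_\loc$ and $\Theta\in C^\infty(\R^l)$, then
\begin{equation}\label{eq:scalarchain}
\Delta\big(\Theta(b)\big)=D\Theta(b)\,\Delta b+\sum_kD^2\Theta(b)[\partial_kb,\partial_kb]\,.
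\end{equation}
Indeed, the mollifications $b_\delta$ satisfy \eqref{eq:scalarchain} and are locally uniformly bounded. Along a sequence $\delta\downarrow0$ they converge to $b$ almost everywhere and in $W^{1,2}_\loc$, while $\Delta b_\delta\to\Delta b$ in $L^1_\loc$.

\subsection{Symmetric functions of a stationary map}

\begin{lemma}\label{lem:sums}
If $f$ satisfies \eqref{eq:outer}, then $f$ is locally bounded. For every $\gamma\in C^\infty(\R^n)$, {\rm(S2)} holds and
\begin{equation}\label{eq:sums}
\Delta\sum_i\gamma(f_i)=\sum_{i,k}D^2\gamma(f_i)[\partial_kf_i,\partial_kf_i]\,.
\end{equation}
\end{lemma}

\begin{proof}
If $D^2\gamma$ is bounded, \eqref{eq:sums} is \eqref{eq:outer} with $\psi(x,\xi)=\zeta(x)\nabla\gamma(\xi)$ and $\zeta\in C_c^\infty(\Omega)$. In particular $\Delta|\bff|^2=2|Df|^2\ge0$, so $|\bff|$ is locally bounded. A general $\gamma$ can therefore be cut off outside a large ball.
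\end{proof}

Let $V:=(\R^n)^Q\times\R^2$. The group $\PQ$ acts on $V$ by isometries, permuting the first $Q$ factors, and a function on $V$ is \emph{symmetric} if it is invariant under this action. Given a harmonic map $v\colon\Omega\to\R^2$, we set
\[
F:=(\bff,v)\,,\qquad\partial_kF:=(\partial_k\bff,\partial_kv)\,,\qquad|DF|^2:=|Df|^2+|Dv|^2\,.
\]

\begin{proposition}[Chain rule]\label{prop:chain}
Let $f$ satisfy \eqref{eq:outer}. If $H=\theta\circ P$, where $P$ is a symmetric polynomial on $V$ and $\theta\in C^\infty(\R)$, then $H(F)\in W^{1,2}_\loc$ and
\begin{equation}\label{eq:chain}
\partial_k\big(H(F)\big)=DH(F)\,\partial_kF\,,\qquad\Delta\big(H(F)\big)=\sum_kD^2H(F)[\partial_kF,\partial_kF]\,.
\end{equation}
\end{proposition}

\begin{proof}
The conclusion holds for the last two coordinate functions of $V$, because $v$ is harmonic. By Lemma \ref{lem:sums} it holds for $[\gamma](q):=\sum_i\gamma(q_i)$, for any polynomial $\gamma$ on $\R^n$. By \eqref{eq:scalarchain} it then holds for any smooth function of finitely many of these. It remains to recall the classical fact that they generate all symmetric polynomials.

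For $m\le Q$ let $[\gamma_1,\dots,\gamma_m]:=\sum\gamma_1(q_{i_1})\cdots\gamma_m(q_{i_m})$, summed over pairwise distinct indices. The identity
\[
[\gamma_1,\dots,\gamma_{m-1},\gamma]=[\gamma_1,\dots,\gamma_{m-1}]\,[\gamma]-\sum_{j<m}[\gamma_1,\dots,\gamma_j\gamma,\dots,\gamma_{m-1}]
\]
shows recursively that each bracket is a polynomial in the functions $[\gamma]$. Averaging the monomials of $P$ over $\PQ$ writes $P$ as a combination of brackets $[\gamma_1,\dots,\gamma_Q]$, with coefficients that are polynomials in the last two coordinates.
\end{proof}

\section{Conformality and a subharmonic potential}

The inner variation enters only through the Hopf differential. We recall how it makes $F$ conformal, and then construct the function on which Section \ref{sec:reg} rests.

\subsection{The Hopf differential}
For a pair $e=(e_1,e_2)$ of vectors in a Euclidean space, let $|e|^2:=|e_1|^2+|e_2|^2$ and $\Phi(e):=|e_1|^2-|e_2|^2-2\ii\,e_1\cdot e_2$. The Gram matrix of $e$ has eigenvalues $\frac12(|e|^2\pm|\Phi(e)|)$. Hence, for every vector $q$,
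\begin{equation}\label{eq:gram}
|\Phi(e)|\le|e|^2\qquad\text{and}\qquad 2\sum_k(q\cdot e_k)^2\le\big(|e|^2+|\Phi(e)|\big)\,|q|^2\,.
\end{equation}
We write $\Phi_f:=\Phi(\partial_1\bff,\partial_2\bff)$, and similarly for other maps. Identifying $\R^2$ with $\C$, formula \eqref{eq:inner} reads $\operatorname{Re}\int\Phi_f\,\partial_{\bar z}\phi=0$. Using both $\phi$ and $\ii\phi$, Weyl's lemma shows that \emph{$\Phi_f$ is holomorphic when $f$ is stationary}. The same is true of $\Phi_h=4\,\partial_zh\cdot\partial_zh$ for a single-valued harmonic map $h$.

\begin{lemma}[Conformal completion]\label{lem:conformal}
Let $f$ be stationary in $B_1$ with energy $E>0$. There is a harmonic map $v\colon B_1\to\R^2$ such that $F=(\bff,v)$ has $\Phi_F=0$ almost everywhere, and $|Dv|^2\le CE$ in $B_{7/8}$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a holomorphic primitive of $\Phi_f$ and put $v:=E^{1/2}\,\bar z-\frac14E^{-1/2}\,\Psi$. Then $\Phi_v=4\,\partial_zv\,\overline{\partial_{\bar z}v}=-\Phi_f$, so $\Phi_F=\Phi_f+\Phi_v=0$. Moreover $|Dv|^2=2E+|\Phi_f|^2/(8E)$. Since $|\Phi_f|\le|Df|^2$, the mean value property gives $|\Phi_f|\le CE$ in $B_{7/8}$.
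\end{proof}

If $E=0$, then $f$ is constant by (S1). From here to the end of Section \ref{sec:reg} we assume $E>0$, and $F$ is the map given by Lemma \ref{lem:conformal}.

\subsection{The potential}
For $q,q'\in V$ let $d(q,q'):=\min_\sigma|q-\sigma q'|$. This is the product metric on $V/\PQ=\Iqs\times\R^2$, so that
\[
\G(f(x),f(y))\le d(F(x),F(y))\,.
\]
For $a\in V$ and $\eps>0$ define
\[
L_{a,\eps}(q):=\sum_{\sigma\in\PQ}\log\rho_\sigma(q)\,,\qquad\rho_\sigma(q):=\big(|q-\sigma a|^2+\eps^2\big)^{1/2}\,.
\]

\begin{proposition}[Subharmonicity]\label{prop:sub}
For all $a\in V$ and $\eps>0$,
\[
\Delta\big(L_{a,\eps}(F)\big)\ge\frac{\eps^2\,|DF|^2}{\big(d(F,a)^2+\eps^2\big)^2}\ge0\qquad\text{in }B_1\,.
\]
\end{proposition}

\begin{proof}
We have $L_{a,\eps}=\frac12\log P$, where $P=\prod_\sigma\rho_\sigma^2$ is a symmetric polynomial with $P\ge\eps^{2N}$. Thus Proposition \ref{prop:chain} applies. Computing the Hessian of each $\log\rho_\sigma$ and using \eqref{eq:gram} with $\Phi_F=0$, we get
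\[
\Delta\big(L_{a,\eps}(F)\big)=\sum_\sigma\left(\frac{|DF|^2}{\rho_\sigma(F)^2}-\frac{2\sum_k\big((F-\sigma a)\cdot\partial_kF\big)^2}{\rho_\sigma(F)^4}\right)\ge\sum_\sigma\frac{\eps^2\,|DF|^2}{\rho_\sigma(F)^4}\,.
\]
Keep only the term in which $|F-\sigma a|$ is smallest.
\end{proof}

The next lemma compares $L_{a,\eps}$ with the distance. Its constants do not depend on how the points of $a$ are clustered.

\begin{lemma}\label{lem:compare}
Let $L=L_{a,\eps}$, let $q,q'\in V$ and let $t:=d(q,a)$. Then
\begin{gather}
L(q')-L(q)\le N\log\Big(1+\frac{d(q,q')}{\max\{t,\eps\}}\Big)\le\frac{N}{\eps}\,d(q,q')\,,\label{eq:upper}\\
t\le2^N\,\eps\,e^{L(q)-L(a)}\,.\label{eq:lower}
\end{gather}
\end{lemma}

\begin{proof}
Each $\rho_\sigma$ is $1$-Lipschitz, and $\rho_\sigma(q)\ge\max\{t,\eps\}$. Since $L$ is symmetric, we may assume in \eqref{eq:upper} that $|q-q'|=d(q,q')$. Then $\rho_\sigma(q')/\rho_\sigma(q)\le1+d(q,q')/\max\{t,\eps\}$, and we sum the logarithms.

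Likewise we may assume in \eqref{eq:lower} that $|q-a|=t$. Then $\rho_\sigma(a)\le\rho_\sigma(q)+t\le2\rho_\sigma(q)$ for every $\sigma$, while $\rho_{\rm id}(q)/\rho_{\rm id}(a)\ge t/\eps$. Hence $e^{L(q)-L(a)}=\prod_\sigma\rho_\sigma(q)/\rho_\sigma(a)\ge2^{1-N}\,t/\eps$.
\end{proof}

\section{Continuity, H\"older regularity and higher integrability}\label{sec:reg}

We apply Proposition \ref{prop:sub} three times: with the mean value inequality, with the maximum principle, and with a cut-off function. We write $\osc_AF$ for the essential supremum of $d(F(x),F(y))$ over $x,y\in A$.

\subsection{Continuity: proof of Theorem \ref{thm:cont}}

\begin{lemma}[Oscillation estimate]\label{lem:osc}
For every disc $B_r(x_0)\Subset B_1$,
\begin{equation}\label{eq:osc}
\osc_{B_{3r/4}(x_0)}F\le C\,r\fint_{B_r(x_0)}|DF|\le C\Big(\int_{B_r(x_0)}|DF|^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
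Let $B:=B_r(x_0)$. We begin with the Poincar\'e inequality: there is $a\in V$ such that
\begin{equation}\label{eq:poincare}
\fint_Bd(F,a)\le C\,r\fint_B|DF|\,.
\end{equation}
We recall the proof, to show that $C$ is independent of $n$. Let $I(x):=\int_B|DF(y)|\,|x-y|^{-1}dy$. By (S1), for each $q\in V$ the real function $b=d(F,q)$ lies in $W^{1,2}(B)$ and has $|Db|\le|DF|$. Hence $|b-\fint_Bb|\le\frac2\pi I$ almost everywhere in $B$, by \cite[Lemma 7.16]{GT}. Letting $q$ range over a countable dense set, we obtain $d(F(x),F(y))\le\frac2\pi(I(x)+I(y))$ for almost all $x,y\in B$. Since $\int_BI\le2\pi r\int_B|DF|$, averaging in $x$ and $y$ gives \eqref{eq:poincare} with $a=F(y)$ for a suitable $y$.

Now take any $\eps>\fint_Bd(F,a)$ and let $w:=L_{a,\eps}(F)-L_{a,\eps}(a)$. Then $\Delta w\ge0$, and $w\le N\,d(F,a)/\eps$ by \eqref{eq:upper}. For almost every $x\in B_{3r/4}(x_0)$ the mean value inequality gives
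\[
w(x)\le\fint_{B_{r/4}(x)}w\le\frac{16N}{\eps}\fint_Bd(F,a)\le16N\,.
\]
By \eqref{eq:lower}, $d(F(x),a)\le2^Ne^{16N}\eps$. Together with \eqref{eq:poincare} this proves the first inequality in \eqref{eq:osc}. The second is Cauchy--Schwarz.
\end{proof}

The right-hand side of \eqref{eq:osc} tends to $0$ with $r$, locally uniformly in $x_0$. So $F$, viewed as a map into the complete space $V/\PQ$, has a continuous representative, and so does $f$. For distinct $x,y$ as in Theorem \ref{thm:cont}, apply \eqref{eq:osc} with $x_0=x$ and $r=2|x-y|$. Since $B_r(x)\subset B_{7/8}$, where $|DF|^2\le|Df|^2+CE$, the theorem follows. \qed

\subsection{A Schwarz lemma: proof of Theorem \ref{thm:holder}}
Let $M:=\osc_{\overline B_{5/8}}F$. By \eqref{eq:osc} on $B_{7/8}$ we have $M\le CE^{1/2}$.

Fix a Lebesgue point $x_0\in B_{1/2}$ of $|DF|$ and put $a:=F(x_0)$. Let $x\in B_{1/2}$ be a point with $t:=d(F(x),a)>0$. As $\eps\downarrow0$, the continuous subharmonic functions $L_{a,\eps}(F)$ decrease to
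\[
w:=\sum_{\sigma\in\PQ}\log|F-\sigma a|\,,
\]
which is finite at $x$ and therefore subharmonic in $B_1$.

The averages $\fint_{B_r(x_0)}|DF|$ stay bounded as $r\downarrow0$, so \eqref{eq:osc} gives $d(F(y),a)=O(|y-x_0|)$ as $y\to x_0$. One term of $w$ equals $\log d(F,a)$ and the others are locally bounded above. Hence $w-\log|\cdot-x_0|$ is bounded above near $x_0$. This function is subharmonic in $B_1\setminus\{x_0\}$, so it extends subharmonically across $x_0$ \cite[Theorem 3.6.1]{Ran}. By the maximum principle there is $y\in\partial B_{5/8}$ with
\[
w(x)-\log|x-x_0|\le w(y)-\log|y-x_0|\le w(y)+\log8\,.
\]
We let $\eps\downarrow0$ in the first inequality of \eqref{eq:upper}, with $q=F(x)$ and $q'=F(y)$. Since $t\le M$, this gives
\[
\log\frac1{8|x-x_0|}\le w(y)-w(x)\le N\log\Big(1+\frac Mt\Big)\le N\log\frac{2M}t\,.
\]
Thus $d(F(x),F(x_0))\le2M\,(8|x-x_0|)^{1/N}$, which is trivially true also when $t=0$. Lebesgue points are dense and $F$ is continuous, so the estimate holds for all $x,x_0\in B_{1/2}$. \qed

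\subsection{Higher integrability: proof of Theorem \ref{thm:highint}}
Let $B_r(x_0)\Subset B_1$, $a:=F(x_0)$ and $\eps>\osc_{B_{3r/4}(x_0)}F$. By \eqref{eq:upper} and Proposition \ref{prop:sub}, the function $w:=L_{a,\eps}(F)-L_{a,\eps}(a)$ satisfies
\[
|w|\le N\qquad\text{and}\qquad|DF|^2\le4\eps^2\,\Delta w\qquad\text{in }B_{3r/4}(x_0)\,.
\]
Choose $0\le\zeta\in C_c^\infty(B_{3r/4}(x_0))$ with $\zeta=1$ on $B_{r/2}(x_0)$ and $\int|\Delta\zeta|\le C$. Then
\[
\int_{B_{r/2}(x_0)}|DF|^2\le4\eps^2\int w\,\Delta\zeta\le C\eps^2\,.
\]
Letting $\eps$ decrease to the oscillation and using \eqref{eq:osc}, we find
\[
\Big(\fint_{B_{r/2}(x_0)}|DF|^2\Big)^{1/2}\le C\fint_{B_r(x_0)}|DF|\,.
\]
By Gehring's lemma \cite[Theorem 6.38]{GM}, such a reverse H\"older inequality on all discs implies $(\fint_{B_{r/2}(x_0)}|DF|^p)^{1/p}\le C(\fint_{B_r(x_0)}|DF|^2)^{1/2}$ for some $p=p(Q)>2$. We conclude by taking $r=\frac14$, covering $B_{1/2}$ by finitely many discs $B_{1/8}(x_0)$ with $x_0\in B_{1/2}$, and using $\int_{B_{7/8}}|DF|^2\le CE$. \qed

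\section{The singular set}

In this section $f$ is stationary in $\Omega$, and hence continuous by Theorem \ref{thm:cont} and scaling. We first describe the points of a given cardinality as the zeros of a subharmonic function. We then estimate such zero sets with Jensen's formula.

\subsection{The spread of the clusters}
Let $\kappa(x)$ be the number of distinct values of $f(x)$.

\begin{proposition}\label{prop:spread}
Let $x_0\in\Omega$ and $K:=\kappa(x_0)$. On some disc $B$ centered at $x_0$ there are a continuous function $u\ge0$ and a holomorphic function $\Lambda$ such that:
\begin{enumerate}
\item $\{u=0\}=B\cap\{\kappa=K\}$, and $x_0$ is regular if $u\equiv0$;
\item $u$ is subharmonic and $\Delta(u^2)\ge2|\Lambda|$;
\item if $\Lambda\equiv0$ and $u\not\equiv0$, then $\log u$ is subharmonic.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $f(x_0)=\sum_{j=1}^KQ_j\dirac{s_j}$ with distinct $s_j$, and take balls $U_j\subset\R^n$ around the $s_j$ with disjoint closures. By continuity, exactly $Q_j$ values of $f$ lie in $U_j$ on a small disc $B$. We label the sheets so that, for a fixed partition $I_1,\dots,I_K$ of $\{1,\dots,Q\}$, we have $f_i\in U_j$ whenever $i\in I_j$.

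Let $h_j:=Q_j^{-1}\sum_{i\in I_j}f_i$. Each component of $h_j$ has the form $\sum_i\gamma(f_i)$, for a smooth $\gamma$ that is linear on $U_j$ and zero on the other balls. By Lemma \ref{lem:sums}, $h_j$ is harmonic and $\partial_kh_j=Q_j^{-1}\sum_{i\in I_j}\partial_kf_i$. Let $\bfh\colon B\to(\R^n)^Q$ be the harmonic map whose $i$-th entry is $h_j$ for $i\in I_j$, and put
\[
\bfg:=\bff-\bfh\,,\qquad\partial_k\bfg:=\partial_k\bff-\partial_k\bfh\,,\qquad u:=|\bfg|\,,\qquad\Lambda:=\Phi(\partial_1\bfg,\partial_2\bfg)\,.
\]
Clearly $u(x)=0$ exactly when each cluster is a single point, that is, when $\kappa(x)=K$. If $u\equiv0$, then $f=\sum_jQ_j\dirac{h_j}$ with $h_j$ harmonic and valued in $U_j$, so $x_0$ is regular. This proves (1).

The vectors $\bfh$ and $\partial_k\bfh$ are the orthogonal projections of $\bff$ and $\partial_k\bff$ onto one fixed subspace, namely the tuples that are constant on each $I_j$. Therefore $u^2=|\bff|^2-|\bfh|^2$ is continuous and $\Lambda=\Phi_f-\Phi_{\bfh}$ is holomorphic. For the same reason, Lemma \ref{lem:sums} gives
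\[
\partial_k(u^2)=2\,\bfg\cdot\partial_k\bfg\,,\qquad\Delta(u^2)=2|Df|^2-2|D\bfh|^2=2|D\bfg|^2\ge2|\Lambda|\,.
\]
Set $u_\eps:=(u^2+\eps^2)^{1/2}$. By \eqref{eq:scalarchain} and \eqref{eq:gram},
\begin{align*}
\Delta u_\eps&=\frac{|D\bfg|^2}{u_\eps}-\frac{\sum_k(\bfg\cdot\partial_k\bfg)^2}{u_\eps^3}\ge0\,,\\
\Delta\log u_\eps&=\frac{|D\bfg|^2}{u_\eps^2}-\frac{2\sum_k(\bfg\cdot\partial_k\bfg)^2}{u_\eps^4}\ge-\frac{|\Lambda|}{u_\eps^2}\,.
\end{align*}
Letting $\eps\downarrow0$ proves (2) and (3).
\end{proof}

\subsection{Size of the singular set: proof of Theorem \ref{thm:dimension}}

\begin{lemma}\label{lem:jensen}
Let $w\not\equiv-\infty$ be subharmonic in a disc $B$. Then the set of $z\in B$ with
\begin{equation}\label{eq:growth}
\liminf_{r\downarrow0}\frac1r\Big(\fint_{\partial B_r(z)}w-w(z)\Big)>0
\end{equation}
has $\sigma$-finite $\cH^1$ measure. It includes all points where $w(z)=-\infty$.
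\end{lemma}

\begin{proof}
Let $\mu:=\Delta w$, a nonnegative Radon measure. The averages of $w$ over circles are finite, which gives the last assertion. Jensen's formula states that
\[
\fint_{\partial B_r(z)}w-w(z)=\frac1{2\pi}\int_0^r\frac{\mu(B_s(z))}{s}\,ds\,,
\]
where both sides may be $+\infty$. So \eqref{eq:growth} forces $\limsup_{s\downarrow0}\mu(B_s(z))/s>0$. By the $5r$-covering lemma, the points of a disc $B'\Subset B$ at which this upper limit exceeds $1/m$ form a set of $\cH^1$ measure at most $10\,m\,\mu(B')$. Take the union over $m\in\mathbb N$ and over a sequence of discs $B'$ exhausting $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
Fix $K\in\{1,\dots,Q\}$ and $x_0\in\Sigma_f\cap\{\kappa=K\}$, and let $B,u,\Lambda$ be as in Proposition \ref{prop:spread}. Then $u\not\equiv0$. Countably many such discs $B$ cover $\Sigma_f\cap\{\kappa=K\}$, so it is enough to show that $\{u=0\}$ has $\sigma$-finite $\cH^1$ measure.

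\smallskip
\noindent\emph{Case 1: $\Lambda\equiv0$.} Apply Lemma \ref{lem:jensen} to $w=\log u$, which equals $-\infty$ on $\{u=0\}$.

\smallskip
\noindent\emph{Case 2: $\Lambda\not\equiv0$.} The zeros of $\Lambda$ are countable, so we need only consider points $z$ with $u(z)=0$ and $\Lambda(z)\ne0$. Near such a point $\Delta(u^2)\ge4c^2$ for some $c>0$. Thus $u^2-c^2|\cdot-z|^2$ is subharmonic near $z$ and vanishes at $z$. By the maximum principle, for every small $r$ there is $y\in\partial B_r(z)$ with $u(y)\ge cr$. Since $u\ge0$ is subharmonic, the Poisson formula on $B_{2r}(z)$ gives
\[
cr\le u(y)\le3\fint_{\partial B_{2r}(z)}u\,.
\]
So $z$ satisfies \eqref{eq:growth} with $w=u$, and Lemma \ref{lem:jensen} completes the proof.
\end{proof}

\end{document}
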